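\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title{Boundary concentration and uniqueness in the\\ $L^\infty$-problem for the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise $E_\infty(u)=\|(-\Delta)^su\|_{L^\infty(\R^n)}$ with prescribed values $u_0$ outside a bounded open set $\Om$. For $n>2s$ and $u_0\in C_c^{2s+\gamma}$, Carano and Moser proved that the minimiser is unique and solves, away from $\partial\Om$, an equation involving an $s$-harmonic measure $\mu$. They left open whether $\mu$ can charge $\partial\Om$. For all $n\ge1$, $s\in(0,1)$ and $(-\Delta)^su_0\in C_0(\R^n)$, we prove uniqueness and characterise the minimiser by an equation valid in the whole of $\R^n$. We show that boundary concentration is excluded for all such data if and only if
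$$
\int_\Om\frac{\dist(y,\partial\Om)^{2s}}{|y-z|^{n+2s}}\,dy=\infty\qquad\mbox{for every }z\in\partial\Om .
$$
Thus it never occurs on Lipschitz domains, but it does occur at outward cusps. When $(-\Delta)^su_0$ is only bounded, uniqueness can fail. We determine exactly the data for which it holds stably, and show that they form an open dense set.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\geq1$, $s\in(0,1)$, and let $\Om\subset\R^n$ be a non-empty bounded open set. We study the functional
$$
E_\infty(u):=\|(-\Delta)^su\|_{L^\infty(\R^n)}
$$
on the space
$$
X:=\big\{u\in L^1_s(\R^n):(-\Delta)^su\in L^\infty(\R^n)\big\},
$$
where the operator acts in the sense of distributions (see Section \ref{sec:not}). Put $X_0:=\{v\in X:v=0\mbox{ a.e. in }\R^n\setminus\Om\}$. Given a datum $u_0\in X$, the competitors are the elements of $u_0+X_0$, and the problem is
\begin{equation}\label{problem}
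e_\infty=e_\infty(u_0):=\inf_{u_0+X_0}E_\infty .
\end{equation}

The study of supremal functionals goes back to Aronsson \cite{A}. For the Laplacian, Katzourakis and Moser \cite{KM} proved that the minimiser is unique and that its Laplacian is a multiple of the sign of a harmonic function; see \cite{CKM} for a vectorial version. Problem \eqref{problem} was introduced by Carano and Moser \cite{CM}. They work in a subspace $\mathcal W^{2s,\infty}(\R^n)$ of $X$, obtained by requiring $u\in W^{s,p}(\R^n)$ for all $1<p<\infty$, and their admissible variations are exactly the elements of $X_0$. Call a finite signed measure $\mu$ on $\R^n$ \emph{$s$-harmonic in $\Om$} if
$$
\int_{\R^n}(-\Delta)^s\varphi\,d\mu=0\qquad\forall\varphi\in C_c^\infty(\Om).
$$
For $n>2s$ and $u_0\in C_c^{2s+\gamma}(\R^n)$ not vanishing identically outside $\Om$, Theorem 1.1 of \cite{CM} gives a unique minimiser $u_\infty$ and an $s$-harmonic measure $\mu\ne0$ such that $(-\Delta)^su_\infty=e_\infty\,d\mu/d|\mu|$ on $\operatorname{supp}|\mu|\setminus\partial\Om$.

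Two questions are left open there. The first is whether $\mu$ can charge $\partial\Om$; the authors expect that it cannot, possibly under a regularity assumption on the boundary. The second is whether $\mu$ has to charge $\R^n\setminus\overline\Om$. The boundary is also omitted from the corresponding equation in the later work of Carano and Carbotti \cite{CC} on an eigenvalue problem. We answer both questions, and we determine how far uniqueness extends within the class of all data of finite energy.

Let us fix the setting. The problem does not change if $\Om$ is replaced by the largest open set that differs from it by a null set. Hence there is no loss of generality in assuming, as we do throughout, that
\begin{equation}\label{normal}
|B_r(z)\setminus\Om|>0\qquad\forall z\in\partial\Om,\ \forall r>0 .
\end{equation}
Nothing else is assumed on $\Om$; in particular it may be disconnected. The geometry enters through the \emph{Marcinkiewicz integral}
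$$
M(z):=\int_\Om\frac{d(y)^{2s}}{|y-z|^{n+2s}}\,dy\quad(z\in\R^n\setminus\Om),\qquad d(y):=\dist(y,\R^n\setminus\Om).
$$
Pointwise values of $(-\Delta)^su$ are understood as limits of mollifications. Our main result is the following.

\begin{Theorem}\label{main}
Let $u_0\in X$ with $(-\Delta)^su_0\in C_0(\R^n)$. Then \eqref{problem} has a unique minimiser $u_\infty$, and
\begin{equation}\label{nogap}
e_\infty=\inf_{\varphi\in C_c^\infty(\Om)}E_\infty(u_0+\varphi).
\end{equation}
Suppose that $e_\infty>0$, which is the case if $u_0$ has compact support and $u_0\not\equiv0$ in $\R^n\setminus\Om$. Then the following hold.
\begin{enumerate}[(i)]
\item Every finite measure $\mu$ that is $s$-harmonic in $\Om$ satisfies
\begin{equation}\label{nomass}
|\mu|\big(\{z\in\partial\Om:M(z)=\infty\}\big)=0,
\end{equation}
and $(-\Delta)^su$ is defined $|\mu|$-a.e. in $\R^n$ for every competitor $u$.
\item A competitor $u$ is the minimiser if and only if there is a measure $\mu$, $s$-harmonic in $\Om$ and with $|\mu|(\R^n)=1$, such that
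\begin{equation}\label{PDE}
(-\Delta)^su=E_\infty(u)\,\frac{d\mu}{d|\mu|}\qquad|\mu|\mbox{-a.e. in }\R^n .
\end{equation}
\item Any such $\mu$ has compact support, and $\mu\mres\Om$ has a real analytic density $f_\infty$, which is non-zero a.e. in $\Om$. In particular,
\begin{equation}\label{PDEin}
(-\Delta)^su_\infty=e_\infty\sgn f_\infty\qquad\mbox{a.e. in }\Om .
\end{equation}
\end{enumerate}
\end{Theorem}

We say that $u_0$ is a \emph{regular datum} if $(-\Delta)^su_0\in C_0(\R^n)$ and $e_\infty>0$, and we call the measures in (ii) its \emph{dual measures}. All the data of \cite{CM} are regular, and the measure constructed there is a dual measure (Remark \ref{rem:CM}). The next theorem shows that \eqref{nomass} is optimal for every $\Om$, and it settles the second question.

\begin{Theorem}\label{sharp}
\begin{enumerate}[(i)]
\item If $z\in\R^n\setminus\Om$ and $M(z)<\infty$, there is a compactly supported regular datum all of whose dual measures have an atom at $z$. Consequently, $|\mu|(\partial\Om)=0$ for all dual measures of all regular data if and only if $M\equiv\infty$ on $\partial\Om$.
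\item For every $\Om$ there is a regular datum in $C_c^\infty(\R^n)$ all of whose dual measures are supported in $\overline\Om$. There is another one all of whose dual measures charge $\R^n\setminus\overline\Om$.
\item For every $\eps>0$ there are a set $\Om$, a point $z\in\partial\Om$ and a regular datum in $C_c^\infty(\R^n)$ all of whose dual measures satisfy $|\mu|(\{z\})>1-\eps$.
\end{enumerate}
\end{Theorem}

We have $M(z)=\infty$ as soon as $d(y_k)\geq c|y_k-z|$ for some $c>0$ and some sequence $\Om\ni y_k\to z$. So the expectation of \cite{CM} is correct for Lipschitz domains, and more generally for John domains. On the other hand, $M(0)<\infty$ for the cusp $\{|x'|<x_n^\kappa,\ 0<x_n<1\}$ with $\kappa>1$ and $n\ge2$. Also, $\int_{\R^n\setminus\Om}M\le C|\Om|$ by Fubini's theorem, so concentration occurs for some datum whenever $|\partial\Om|>0$. The datum in (i) is not claimed to be of class $C^{2s+\gamma}$. Part (iii) shows that smoothness of the datum does not by itself prevent concentration.

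For an arbitrary $u_0\in X$, uniqueness is governed by the quantity
$$
e_*=e_*(u_0):=\inf\big\{\|(-\Delta)^su-\phi\|_{L^\infty(\R^n)}:u\in u_0+X_0,\ \phi\in C_0(\R^n)\big\}.
$$
It satisfies $0\le e_*\le e_\infty$ and vanishes for regular data. We give $X$ the topology of the seminorm $E_\infty$.

\begin{Theorem}\label{general}
Problem \eqref{problem} has a minimiser for every $u_0\in X$. Moreover:
\begin{enumerate}[(i)]
\item If $e_*<e_\infty$, the minimiser is unique. It satisfies \eqref{PDEin}, where $f_\infty$ is the density in $\Om$ of a non-zero $s$-harmonic measure.
\item For every $\Om$ there is a compactly supported $u_0\in\mathcal W^{2s,\infty}(\R^n)$ with infinitely many minimisers.
\item The set $\{e_*<e_\infty\}$ is open and dense in $X$, and it is exactly the interior of the set of data with a unique minimiser.
\end{enumerate}
\end{Theorem}

We replace the $L^p$-approximation of \cite{CM} by the Hahn--Banach theorem. The non-triviality of $f_\infty$, obtained in \cite{CM} from the approximation theorem of \cite{DSV}, follows here on every component of $\Om$ from a uniqueness argument of M.~Riesz \cite{R}. The main work lies in two results on arbitrary open sets.

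The first is \eqref{nomass}. For \emph{non-negative} $s$-harmonic functions, Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} showed that the exterior measure does not charge the accessible boundary points. These are defined by an integral test with the torsion function in place of $d^{2s}$. Dual measures can change sign, so the representation theory of \cite{BKK} does not apply. We construct instead test functions whose $s$-Laplacians peak on a given compact subset of $\{M=\infty\}$. The construction uses Frostman's variational method and a weak type estimate in the spirit of Sj\"ogren \cite{Sj}. The condition $M=\infty$ is analogous to the one in Beurling's minimum principle \cite{Be}.

The second is the approximation of elements of $X_0$ by test functions with uniformly bounded $s$-Laplacians. For $s=\frac12$ it requires a doubly logarithmic cut-off, an idea of Ahlfors and Bers \cite{Ah,Bers}, which we apply to the values of the function. Finally, Theorem \ref{sharp}(i) relies on an inequality of Simons \cite{Si}.

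\section{Notation}\label{sec:not}

We write $L:=(-\Delta)^s$, $N:=n+2s$, $\Om^c:=\R^n\setminus\Om$ and $\|\cdot\|_\infty:=\|\cdot\|_{L^\infty(\R^n)}$. Positive constants $C,c$ depend only on $n$ and $s$, unless we say otherwise. For $\varphi\in C_c^\infty(\R^n)$,
$$
L\varphi(x)=-\frac{c_{n,s}}2\int_{\R^n}\frac{\varphi(x+y)+\varphi(x-y)-2\varphi(x)}{|y|^N}\,dy,
$$
where $c_{n,s}>0$ is such that the symbol is $|\xi|^{2s}$. The function $L\varphi$ is smooth and $O(|x|^{-N})$ at infinity, and it equals $-c_{n,s}\int\varphi(y)|x-y|^{-N}dy$ off the support of $\varphi$. The space $L^1_s(\R^n)$ consists of the functions with $\int|u|(1+|x|)^{-N}dx<\infty$, and for these $\langle Lu,\varphi\rangle:=\int uL\varphi$.

Fix a radial $\eta\in C_c^\infty(B_{1/2})$ with $\eta\ge0$ and $\int\eta=1$, and let $\eta_\eps:=\eps^{-n}\eta(\cdot/\eps)$. Then
\begin{equation}\label{eta}
|L\eta(x)|\le C(1+|x|)^{-N}\ \mbox{ in }\R^n,\qquad -L\eta(x)\ge c(1+|x|)^{-N}\ \mbox{ for }|x|\ge1 .
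\end{equation}
For $u\in X$ we set $Lu(x):=\lim_{\eps\to0}\eta_\eps*Lu(x)$ wherever the limit exists. At every such point, $|Lu(x)|\le E_\infty(u)$.

We use the classical formulas for balls (see \cite{R}, \cite[Sections 1--2]{BKK} and \cite{Bu}). A bounded smooth function that is $s$-harmonic near $\overline B_r$ is reproduced in $B_r$ by the Poisson kernel
$$
P_r(x,y)=C\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s|x-y|^{-n},\qquad|x|<r<|y|.
$$
Let $P_r:=P_r(0,\cdot)$, extended by zero to $\overline B_r$; this is a probability density. Let $G_r$ be the Green function of $B_r$ with pole at $0$, extended by zero. It is radial and positive in $B_r$, with $\|G_r\|_{L^1}=Cr^{2s}$, and
\begin{equation}\label{green}
L(G_r*\zeta)=\zeta-P_r*\zeta
\end{equation}
for $\zeta\in C_c^\infty(\R^n)$. By duality, \eqref{green} holds for all $\zeta\in L^\infty(\R^n)$, and
\begin{equation}\label{mean}
v=P_r*v+G_r*Lv\qquad\mbox{for compactly supported }v\in X .
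\end{equation}
If $\zeta$ is bounded and vanishes outside a ball $B$, then by scaling
\begin{equation}\label{far}
P_R*\zeta=0\ \mbox{ in }B\ \mbox{ for large }R,\qquad\lim_{R\to\infty}\|P_R*\zeta\|_\infty=0 .
\end{equation}

\section{Properties of competitors and of $s$-harmonic measures}\label{sec:prel}

\subsection{Regularity and decay at the boundary}

The estimates of the first lemma are standard (compare \cite[Chapter V]{St}). We put $\ell(t):=1+\log^+(1/t)$.

\begin{Lemma}\label{reg}
Let $v\in X$ vanish outside a ball of radius $R$, with $\|Lv\|_\infty\le1$. Then $v$ is continuous and $\|v\|_\infty\le CR^{2s}$. There are smooth functions $v_r$, $r>0$, such that
\begin{equation}\label{vr}
\begin{gathered}
|v-v_r|\le r^{2s},\qquad|Lv_r|\le1,\qquad|D^2v_r|\le Cr^{2s-2},\\
|\nabla v_r-\nabla v_t|\le C\int_r^t\tau^{2s-2}d\tau\qquad(r<t).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{taylor}
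|v(x+y)-v(x)-\nabla v_r(x)\cdot y|\le Cr^{2s}\qquad\mbox{for }|y|\le r .
\end{equation}
Moreover, $|v(x+y)-v(x)|$ is at most $C|y|^{2s}$ if $s<\frac12$, and at most $C(R)|y|\ell(|y|)$ if $s=\frac12$. If $s>\frac12$, then $v\in C^1$ and $|v(x+y)-v(x)-\nabla v(x)\cdot y|\le C|y|^{2s}$.
\end{Lemma}

\begin{proof}
The bound on $\|v\|_\infty$ follows from \eqref{mean} with $r=2R$, since $P_{2R}*v=0$ in the ball. Let $p_t$ be the kernel of the semigroup generated by $-L$, so that $\|D^kp_t\|_{L^1}=C_kt^{-k/2s}$ and $\partial_t(p_t*v)=-p_t*Lv$. Set $v_r:=p_{r^{2s}}*v$. Then $Lv_r=p_{r^{2s}}*Lv$ and
$$
v-v_r=\int_0^{r^{2s}}p_t*Lv\,dt,\qquad D^2v_r=\int_{r^{2s}}^\infty D^2p_t*Lv\,dt,
$$
and the same argument applies to $\nabla v_r-\nabla v_t$. This proves \eqref{vr} and the continuity of $v$. Taylor's formula for $v_r$ gives \eqref{taylor}.

For the last assertions take $r=|y|$ in \eqref{taylor}. Compare $\nabla v_r$ with $\lim_{t\to\infty}\nabla v_t=0$ if $s<\frac12$, with $\nabla v_1$ or $\nabla v_{\max\{r,1\}}$ if $s=\frac12$, and with $\lim_{t\to0}\nabla v_t=\nabla v$ if $s>\frac12$.
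\end{proof}

By \eqref{normal}, every $v\in X_0$ vanishes at every point of $\Om^c$. It is H\"older continuous with every exponent $\beta<\min\{2s,1\}$, and so belongs to $W^{s,p}(\R^n)$ for all $p$. We also obtain the following two facts.

\begin{Corollary}\label{comp}
\begin{enumerate}[(i)]
\item If $v_k\in X_0$ and $\|Lv_k\|_\infty$ is bounded, then along a subsequence $v_k\to v\in X_0$ uniformly and $Lv_k\to Lv$ weakly$^*$ in $L^\infty(\R^n)$.
\item If $v\in X_0$ and $Lv=0$ a.e. in $\Om$, then $v=0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (i) follows from the Arzel\`a--Ascoli theorem. In (ii), suppose that $|v|$ has a positive maximum at $x\in\Om$. Then \eqref{mean} with $r<d(x)$ gives $|v(x)|\le P_r*|v|(x)<|v(x)|$, which is absurd.
\end{proof}

\begin{Lemma}[Boundary decay]\label{decay}
Let $v\in X_0$ with $\|Lv\|_\infty\le1$.
\begin{enumerate}[(i)]
\item If $s\ne\frac12$, then $|v|\le Cd^{2s}$.
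\item If $d\le t/4$ in $B_t(y)$, then $|v(y)|\le C_0t^{2s}$, with $C_0=C_0(n,s)$.
\item If $z\in\Om^c$ and $M(z)<\infty$, there is $r_0>0$, independent of $v$, such that
$$
\int_{B_r(z)}\frac{|v(y)|}{|y-z|^N}\,dy\le C\int_{B_{2r}(z)}\frac{d(y)^{2s}}{|y-z|^N}\,dy\qquad\forall r<r_0 .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) This follows from Lemma \ref{reg}. For $s>\frac12$, note that $\nabla v=0$ a.e. in $\{v=0\}$, hence everywhere in $\Om^c$ by \eqref{normal} and continuity.

(ii) By \eqref{taylor} there is an affine function $A$ with $|v-A|\le Ct^{2s}$ in $B_t(y)$. Changing the sign of $v$, we may assume that $A(y)\ge0$. Write $\nabla A=|\nabla A|\xi$ with $|\xi|=1$, and choose $y'\in\Om^c$ within distance $t/4$ of $y+t\xi/2$. Then $y'\in B_t(y)$ and $(y'-y)\cdot\xi>0$. Hence $0\le A(y)\le A(y')\le Ct^{2s}$.

(iii) If $d(y)\geq|y-z|/20>0$, the ball $B_{d(y)/2}(y)$ contributes at least $c$ to $M(z)$. As $M(z)<\infty$, there is thus $r_0$ such that $d(y)\le|y-z|/20$ in $B_{2r_0}(z)$. Let $y\in B_r(z)\setminus\{z\}$ with $r<r_0$. By (ii), $|v(y)|\le C_0(|y-z|/4)^{2s}$.

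Suppose now that $|v(y)|>C_0t^{2s}$. Then $t<|y-z|/4$, and by (ii) there is $y'\in B_t(y)$ with $d(y')>t/4$. The ball $B_{t/8}(y')$ lies in $B_{2t}(y)\cap\{d>t/8\}$, and its points $w$ satisfy $|w-z|\le\frac32|y-z|$. Therefore
$$
\frac{\one_{\{|v|>C_0t^{2s}\}}(y)}{|y-z|^N}\le\frac C{t^n}\int_{B_{2t}(y)\cap B_{2r}(z)\cap\{d>t/8\}}\frac{dw}{|w-z|^N}.
$$
Integrate in $y\in B_r(z)$, and then against $t^{2s-1}dt$ over $(0,\infty)$.
\end{proof}

\begin{Corollary}\label{point}
Let $z\in\Om^c$ with $M(z)<\infty$. For every $v\in X_0$ the value $Lv(z)$ exists, and
\begin{equation}\label{Lvz}
Lv(z)=-c_{n,s}\int_\Om\frac{v(y)}{|y-z|^N}\,dy .
\end{equation}
If $v_k\in X_0$, $v_k\to v$ uniformly and $\|Lv_k\|_\infty$ is bounded, then $Lv_k(z)\to Lv(z)$.
\end{Corollary}

\begin{proof}
We have $\eta_\eps*Lv(z)=\int v(y)L\eta_\eps(z-y)\,dy$. Here $|L\eta_\eps(x)|\le C|x|^{-N}$, and $L\eta_\eps(x)\to-c_{n,s}|x|^{-N}$ for $x\neq0$. So \eqref{Lvz} follows from Lemma \ref{decay}(iii) by dominated convergence. The same lemma shows that the contribution of $B_r(z)$ to $Lv_k(z)$ tends to zero with $r$, uniformly in $k$. This gives the second assertion.
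\end{proof}

\subsection{Approximation by test functions}

For $\delta>0$ let $T_\delta(a):=\max\{-\delta,\min\{a,\delta\}\}$ and $S_\delta(a):=a-T_\delta(a)$. The critical case $s=\frac12$ depends on the following cancellation.

\begin{Lemma}\label{cancel}
Let $s=\frac12$ and $w\in C_c^\infty(\R^n)$ with $\|Lw\|_\infty\le1$. Then
$$
\left|\int_{\R^n}\frac{S_\delta\big(w(y)-w(x)\big)}{|x-y|^{n+1}}\,dy\right|\le C\qquad\forall x\in\R^n,\ \forall\delta>0 .
$$
\end{Lemma}

\begin{proof}
Passing to $\delta^{-1}w(x+\delta\,\cdot)$, we may assume that $x=0$ and $\delta=1$. Put $h:=w-w(0)$ and
$$
H(y):=T_1(h(y))+T_1(h(-y)).
$$
Since $|Lw(0)|\le1$, it is enough to bound $\int H(y)|y|^{-n-1}dy$. The region $|y|\ge1$ contributes at most $C$. Let $r\in(0,1]$ be the largest radius such that $|h|\le1$ in $B_r$.

\emph{The region $|y|<r$.} We argue as for Cotlar's inequality. Here $H=\Theta w$, where $\Theta w(y):=w(y)+w(-y)-2w(0)$. With $w_r$ as in Lemma \ref{reg},
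$$
\int_{B_r}\frac{\Theta w}{|y|^{n+1}}=\int_{\R^n}\frac{\Theta(w-w_r)}{|y|^{n+1}}-\int_{\R^n\setminus B_r}\frac{\Theta(w-w_r)}{|y|^{n+1}}+\int_{B_r}\frac{\Theta w_r}{|y|^{n+1}} .
$$
The three terms are bounded because $|L(w-w_r)(0)|\le2$, $|w-w_r|\le r$ and $|D^2w_r|\le C/r$, respectively.

\emph{The region $r<|y|<1$.} By \eqref{taylor}, $|h(y)+h(-y)|\le C_1|y|$. As $T_1$ is odd and $1$-Lipschitz, $|H(y)|\le C_1|y|$. Moreover $H(y)=0$ if $|h(y)|\ge1+C_1$. So we have to bound
$$
\int_{\{r<|y|<1,\ |h(y)|\le1+C_1\}}|y|^{-n}\,dy ,
$$
and we may assume that $r$ is smaller than a dimensional constant. Since $\max_{\overline B_r}|h|=1$, \eqref{taylor} gives $|\nabla w_r(0)|\ge1/r-C$. Then \eqref{vr} gives
$$
|\nabla w_t(0)|\ge\frac1r-C-C\log\frac1r\ge\frac1{2r}\qquad\mbox{for }r\le t\le1 .
$$
By \eqref{taylor} again, the set $\{|y|\le t,\ |h(y)|\le1+C_1\}$ lies in a slab of width $Cr$. Hence the annulus $t/2<|y|\le t$ contributes at most $Cr/t$. The sum over dyadic $t\in[r,1]$ is bounded.
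\end{proof}

\begin{Theorem}[Bounded approximation]\label{approx}
For every $v\in X_0$ there are $\varphi_k\in C_c^\infty(\Om)$ such that $\varphi_k\to v$ uniformly and $\sup_k\|L\varphi_k\|_\infty<\infty$.
\end{Theorem}

\begin{proof}
We may assume that $\|Lv\|_\infty\le1$.

\emph{Step 1: $s\ne\frac12$.} The functions $\eta_\eps*(v\one_{\{d>\eps\}})$ belong to $C_c^\infty(\Om)$ and converge uniformly to $v$. Their $s$-Laplacians are
$$
\eta_\eps*Lv-(L\eta_\eps)*(v\one_{\{d\le\eps\}}).
$$
These are uniformly bounded, by Lemma \ref{decay}(i) and the identity $\|L\eta_\eps\|_{L^1}=C\eps^{-2s}$.

\emph{Step 2: $s=\frac12$.} In this step constants may depend on $\Om$. Since $1/(\delta\ell(\delta))$ is not integrable at $0$, there is $\lambda\in C_c^\infty((0,1/k))$ with
$$
0\le\lambda(\delta)\le\frac1{\delta\ell(\delta)},\qquad\int\lambda=1 .
$$
The function $\Phi:=\int S_\delta\,\lambda(\delta)\,d\delta$ is smooth, vanishes near $0$, and satisfies $0\le\Phi'\le1$ and $|\Phi(a)-a|\le1/k$. Let $w:=\eta_\eps*v$ with $\eps<1/k$ so small that $\varphi_k:=\Phi(w)$ has compact support in $\Om$. Then $\varphi_k\to v$ uniformly, and it remains to bound $L\varphi_k$.

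Fix $x$ and put $a:=w(x)$. For $\delta\ne|a|$ define
$$
Q_\delta(b):=S_\delta(b)-S_\delta(a)-S_\delta'(a)(b-a)-\one_{\{|a|<\delta\}}S_\delta(b-a),\qquad\tau:=\big||a|-\delta\big| .
$$
Thus $Q_\delta(b)=T_\delta(a)-T_\delta(b)$ if $|a|>\delta$, and $Q_\delta(b)=S_\delta(b)-S_\delta(b-a)$ if $|a|<\delta$. In both cases $|Q_\delta(b)|\le2\min\{|a|,\delta,|b-a|\}$, and $Q_\delta(b)=0$ if $|b-a|\le\tau$. Hence
\begin{equation}\label{Q}
|Q_\delta(b)|\le2\min\{|a|,\delta\}^{1/2}\,|b-a|^{1/2}\,\one_{\{|b-a|>\tau\}} .
\end{equation}
By Lemma \ref{reg}, $|w(y)-a|\ge t$ implies $|x-y|\ge ct/\ell(t)$. Therefore
$$
\int_{\{|w-a|\ge t\}}|x-y|^{-n-1}dy\le C\ell(t)/t .
$$
Apply this with $t=2^j\tau$, $j\ge0$, and use \eqref{Q} to obtain
$$
\int_{\R^n}\frac{|Q_\delta(w(y))|}{|x-y|^{n+1}}\,dy\le C\ell(\tau)\Big(\frac{\min\{|a|,\delta\}}\tau\Big)^{1/2}.
$$
We have $\ell(\tau)/\ell(\delta)\le1+\log^+(\delta/\tau)$. If $a\neq0$, the substitution $\delta=|a|\sigma$ therefore gives
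$$
\iint\frac{|Q_\delta(w(y))|}{|x-y|^{n+1}}\,dy\,\lambda(\delta)\,d\delta\le C\int_0^\infty\Big(1+\log^+\frac\sigma{|1-\sigma|}\Big)\Big(\frac{\min\{1,\sigma\}}{|1-\sigma|}\Big)^{1/2}\frac{d\sigma}\sigma\le C .
$$
If $a=0$, the left-hand side vanishes. Finally,
$$
L\varphi_k(x)=\Phi'(a)Lw(x)-c_{n,s}\iint\frac{Q_\delta(w(y))+\one_{\{|a|<\delta\}}S_\delta(w(y)-a)}{|x-y|^{n+1}}\,dy\,\lambda(\delta)\,d\delta .
$$
The last estimate and Lemma \ref{cancel} give $|L\varphi_k(x)|\le C$.
\end{proof}

\subsection{$s$-harmonic measures}

The next lemma is essentially known. Analyticity is also used in \cite{CM}, and the argument for the second assertion is that of M.~Riesz \cite{R}.

\begin{Lemma}\label{interior}
Let $\mu$ be a finite measure that is $s$-harmonic in $\Om$. Then $\mu\mres\Om$ has a real analytic density $f$, and $f=P_r*\mu$ a.e. in $\{d>r\}$. If $\mu\ne0$, then $f\ne0$ a.e. in $\Om$.
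\end{Lemma}

\begin{proof}
Testing with $G_r*\zeta$, where $\zeta\in C_c^\infty(\{d>r\})$, and using \eqref{green}, we get $\mu=P_r*\mu$ in $\{d>r\}$. So $\mu\mres\Om$ has a density $f\in L^1(\Om)$.

Suppose that $B_{3\rho}\subset\Om$. For small $\eps$, the function $\eta_\eps*\mu$ is reproduced in $B_{\rho/2}$ by the kernel $\rho^{-1}\int_\rho^{2\rho}P_r(x,y)\one_{\{|y|>r\}}dr$. This kernel extends holomorphically in $x$ to a complex neighbourhood of $0$ independent of $y$, with a bound independent of $y$. Since $\|\eta_\eps*\mu\|_{L^1}\le|\mu|(\R^n)$, Montel's theorem shows that $f$ is analytic near $0$. By translation, $f$ is analytic in $\Om$.

If $f$ vanishes on a set of positive measure, it vanishes in a ball, say $B_\rho\subset\Om$. Testing with $C_c^\infty(B_\rho)$ gives $\int|x-y|^{-N}d\mu(y)=0$ for $x\in B_\rho$. Now $\Delta|x|^{-b}=b(b+2-n)|x|^{-b-2}$, and the factor is non-zero for $b\geq N$. Hence the identity
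$$
\int(x-y)^\beta|x-y|^{-N-2k}\,d\mu(y)=0\qquad(x\in B_\rho,\ k\ge|\beta|)
$$
holds for $\beta=0$. It follows for all multi-indices $\beta$ by induction, differentiating in $x$. Take $x=0$ and $k=|\beta|$. We find that all moments of the image of $|y|^{-N}\mu$ under $y\mapsto y/|y|^2$ vanish. This image has compact support, so it is zero, and $\mu=0$.
\end{proof}

We turn to the boundary. Let $m$ be the measure $d(y)^{2s}dy$ on $\Om$, and set
$$
\varrho(x,y):=|x-y|+d(x)+d(y),\qquad Wa(x):=\int\frac{a(y)}{\varrho(x,y)^N}\,dm(y).
$$
Here $a\geq0$ is bounded and vanishes outside a compact subset of $\Om$, so that $Wa$ is continuous in $\R^n$. The function $\varrho$ is symmetric and satisfies the triangle inequality, and
\begin{equation}\label{rho}
|x-y|+d(y)\le\varrho(x,y)\le2\big(|x-y|+d(y)\big).
\end{equation}

\begin{Lemma}[Equilibrium densities]\label{equil}
For every compact $D\subset\Om$ there is a measurable $a:D\to[0,1]$ such that $Wa\le2^N$ in $\R^n$ and $Wa\ge c$ on $\{W\one_D\ge1\}$. The constant $c$ does not depend on $D$.
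\end{Lemma}

\begin{proof}
All densities in this proof vanish outside $D$.

\emph{Step 1: if $Wb\le\kappa$ a.e. in $\{b>0\}$, then $Wb\le2^N\kappa$ in $\R^n$.} By continuity, $Wb\le\kappa$ on the support $\Sigma$ of the measure $b\,m$. Given $x$, let $x'\in\Sigma$ minimise $\varrho(x,\cdot)$ on $\Sigma$. Then $\varrho(x',y)\le2\varrho(x,y)$ for all $y\in\Sigma$, and so $Wb(x)\le2^NWb(x')$.

\emph{Step 2: if $Wb\ge\frac12$ on a Borel set $A\subset D$, then $m(A)\le C\int b\,dm$.} By symmetry,
$$
\int_AW\one_A\,dm\le2\int_A\int_{\{d(y)\le d(x)\}}\frac{d(x)^{2s}\,dy}{(|x-y|+d(x))^N}\,dm(x)\le C_2\,m(A).
$$
Hence $A':=\{x\in A:W\one_A(x)\le2C_2\}$ satisfies $m(A')\ge m(A)/2$. By Step 1, $W\one_{A'}\le2^{N+1}C_2$ everywhere. Therefore
$$
\frac{m(A)}4\le\int_{A'}Wb\,dm=\int b\,W\one_{A'}\,dm\le C\int b\,dm .
$$

\emph{Step 3: construction of $a$.} The kernel is continuous on $D\times D$. So the functional $\frac12\int a\,Wa\,dm-\int a\,dm$ is weakly$^*$ continuous on $\{a\in L^\infty(D):0\le a\le1\}$, and it has a minimiser $a$. The first order condition says that, a.e. in $D$, we have $a=0$ where $Wa>1$ and $a=1$ where $Wa<1$. By Step 1, $Wa\le2^N$.

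\emph{Step 4: the lower bound.} Let $z$ be such that $Wa(z)\le\frac123^{-N}$. It suffices to show that $W\one_D(z)\le CWa(z)$. Put $A:=D\cap\{Wa\ge1\}$. Since $a=1$ a.e. in $D\setminus A$, we have $W\one_{D\setminus A}(z)\le Wa(z)$. For $j\in\mathbb Z$ let
$$
R_j:=\{y\in D:2^j\le\varrho(z,y)<2^{j+1}\},\qquad\widetilde R_j:=R_{j-1}\cup R_j\cup R_{j+1}.
$$
Let $x\in A\cap R_j$. The points $y$ with $\varrho(x,y)\ge\varrho(z,y)/3$ contribute at most $3^NWa(z)\le\frac12$ to $Wa(x)$. The other points $y\in D$ satisfy $\frac34\varrho(z,x)<\varrho(z,y)<\frac32\varrho(z,x)$, so they lie in $\widetilde R_j$. Hence $W(a\one_{\widetilde R_j})\ge\frac12$ on $A\cap R_j$, and Step 2 yields
$$
m(A\cap R_j)\le C\int_{\widetilde R_j}a\,dm .
$$
Multiplying by $2^{-jN}$ and summing over $j$, we obtain $W\one_A(z)\le CWa(z)$.
\end{proof}

\begin{Theorem}[Boundary mass]\label{bdry}
Every finite measure $\mu$ that is $s$-harmonic in $\Om$ satisfies \eqref{nomass}.
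\end{Theorem}

\begin{proof}
By the Hahn decomposition and inner regularity, it is enough to show that $\mu(K)=0$ for every compact $K\subset\partial\Om\cap\{M=\infty\}$ such that $\mu\mres K\ge0$. (The argument is then repeated for $-\mu$.)

Fix $\eps>0$ and let $D_k:=\{y:\dist(y,K)\le\eps,\ d(y)\ge1/k\}$. By \eqref{rho}, the continuous functions $W\one_{D_k}$ increase to $+\infty$ at every point of $K$. By compactness, $W\one_{D_k}\ge1$ on $K$ for some $k$. Let $a_\eps$ be given by Lemma \ref{equil} for this $D_k$, and define
$$
\varphi_\eps(x):=\int_{D_k}a_\eps(y)\,d(y)^{2s-n}\,\eta\Big(\frac{x-y}{d(y)}\Big)\,dy .
$$
Then $\varphi_\eps\in C_c^\infty(\Om)$, and
$$
L\varphi_\eps(x)=\int_{D_k}a_\eps(y)\,d(y)^{-n}\,(L\eta)\Big(\frac{x-y}{d(y)}\Big)\,dy .
$$
By \eqref{eta} and \eqref{rho}, $|L\varphi_\eps|\le CWa_\eps\le C$ in $\R^n$. For $x\in K$ we have $|x-y|\ge d(y)$, and therefore $-L\varphi_\eps\ge cWa_\eps\ge c$ on $K$. If $\dist(x,K)>\eps$, then, since $d\le\eps$ in $D_k$,
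$$
|L\varphi_\eps(x)|\le C\eps^{2s}|\Om|\,\big(\dist(x,K)-\eps\big)^{-N}.
$$
So $L\varphi_\eps\to0$ pointwise in $\R^n\setminus K$. By dominated convergence,
$$
c\,\mu(K)\le-\int_KL\varphi_\eps\,d\mu=\int_{\R^n\setminus K}L\varphi_\eps\,d\mu\to0\qquad\mbox{as }\eps\to0.\qedhere
$$
\end{proof}

\begin{Remark}
The functions $\varphi_\eps$ are supported in $\{d\le2\eps\}$. So it suffices that $\mu$ be $s$-harmonic in $\Om$ minus a compact subset. In particular, the measure $\mu$ in \cite[Theorem 2]{CC}, where $\Om$ is Lipschitz, does not charge $\partial\Om$ either.
\end{Remark}

\begin{Corollary}\label{annih}
Let $\mu$ be a finite measure that is $s$-harmonic in $\Om$, and let $v\in X_0$. Then $Lv$ is defined $|\mu|$-a.e., and $\int_{\R^n}Lv\,d\mu=0$.
\end{Corollary}

\begin{proof}
Note that $M$ is finite outside $\overline\Om$. By Lemma \ref{interior} and Theorem \ref{bdry}, $|\mu|$-almost every point is either a Lebesgue point of $Lv$ in $\Om$ or a point of $\Om^c\cap\{M<\infty\}$. By Corollary \ref{point}, $Lv$ is defined at all these points.

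Let $\varphi_k$ be as in Theorem \ref{approx}. Then $L\varphi_k\to Lv$ weakly$^*$ in $L^\infty(\R^n)$. By Corollary \ref{point}, the convergence is also bounded and pointwise on $\Om^c\cap\{M<\infty\}$. Hence we can pass to the limit in both terms of
$$
0=\int_\Om f\,L\varphi_k\,dx+\int_{\Om^c}L\varphi_k\,d\mu.\qedhere
$$
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The first three subsections prove Theorem \ref{main}, and the fourth proves Theorem \ref{sharp}. We write $g:=Lu_0$.

\subsection{Existence and positivity of the minimum}\label{subs:ex}

Let $u_0\in X$ be arbitrary and let $u_0+v_k$ be a minimising sequence. Then $\|Lv_k\|_\infty$ is bounded. Corollary \ref{comp}(i) and the weak$^*$ lower semicontinuity of the norm give a minimiser.

If $u_0$ has compact support and $e_\infty=0$, this minimiser has compact support and zero $s$-Laplacian. It vanishes by Lemma \ref{reg}, and so $u_0=0$ in $\Om^c$.

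\subsection{PDE derivation}

Assume from now on that $g\in C_0(\R^n)$. Theorem \ref{main}(i) follows from Theorem \ref{bdry} and Corollary \ref{annih}.

Let $\mathcal H$ be the set of measures that are $s$-harmonic in $\Om$ and satisfy $|\mu|(\R^n)\le1$. For $\mu\in\mathcal H$ and any competitor $u$, Corollary \ref{annih} gives
\begin{equation}\label{weak}
\int g\,d\mu=\int Lu\,d\mu\le E_\infty(u)\,|\mu|(\R^n)\le E_\infty(u).
\end{equation}
The right-hand side of \eqref{nogap}, which we call $e'$, is the distance in $C_0(\R^n)$ from $g$ to the subspace $LC_c^\infty(\Om)$. By the Hahn--Banach and Riesz representation theorems, there is $\mu\in\mathcal H$ with $\int g\,d\mu=e'$. Then \eqref{weak} gives $e'\le e_\infty$. The converse inequality is trivial, so \eqref{nogap} holds and
\begin{equation}\label{dual}
e_\infty=\max_{\mu\in\mathcal H}\int g\,d\mu .
\end{equation}

Let $e_\infty>0$. If $u$ is any minimiser and $\mu$ is any maximiser in \eqref{dual}, equality holds throughout \eqref{weak}. Since $|Lu|\le E_\infty(u)$ holds $|\mu|$-a.e., this means that $|\mu|(\R^n)=1$ and that \eqref{PDE} holds. Conversely, if a competitor $u$ and a measure $\mu\in\mathcal H$ with $|\mu|(\R^n)=1$ satisfy \eqref{PDE}, then $E_\infty(u)=\int g\,d\mu\le e_\infty$. So $u$ is a minimiser and $\mu$ is a maximiser.

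By \eqref{Lvz}, $Lu-g$ is real analytic outside $\overline\Om$ and tends to zero at infinity. Hence $|Lu|<e_\infty$ outside a ball, and \eqref{PDE} forces $\mu$ to have compact support. Lemma \ref{interior} gives the remaining assertions of Theorem \ref{main}(iii).

\begin{Remark}\label{rem:CM}
We have shown that the dual measures are exactly the maximisers in \eqref{dual}. The measure of \cite{CM} is a weak$^*$ limit of functions $f_p$ with $\|f_p\|_{L^1}\le1$, and it belongs to $\mathcal H$. Testing the Euler--Lagrange equation of their $L^p$-minimiser $u_p$ with $u_p-u_0$ shows that $\int f_p\,g$ is the minimum of the $L^p$-problem, which tends to $e_\infty$. So that measure is a dual measure.
\end{Remark}

\subsection{Uniqueness}

Let $u_1,u_2$ be minimisers. If $e_\infty=0$, then $Lu_1=Lu_2=0$. If $e_\infty>0$, fix one maximiser $\mu$ in \eqref{dual}. Both minimisers satisfy \eqref{PDE} with this $\mu$, and its density $f_\infty$ is non-zero a.e. in $\Om$. Hence $Lu_1=e_\infty\sgn f_\infty=Lu_2$ a.e. in $\Om$. In either case Corollary \ref{comp}(ii) gives $u_1=u_2$. This completes the proof of Theorem \ref{main}.\qed

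\subsection{Location of the mass}

We use the following form of Simons' inequality \cite{Si}.

\begin{Theorem}[Simons]\label{simons}
Let $(F_k)$ be a uniformly bounded sequence of real functions on a non-empty set $\mathcal B$. Suppose that $\sum_k\lambda_kF_k$ attains its supremum on $\mathcal B$ whenever $\lambda_k\ge0$ and $\sum_k\lambda_k=1$. Then
$$
\inf\Big\{\sup_{\mathcal B}F:F\in\operatorname{conv}\{F_k\}\Big\}\le\sup_{\mathcal B}\,\limsup_{k\to\infty}F_k .
$$
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Choose $\psi\in C_c^\infty(B_1)$ with $L\psi(0)=1$, and set $\psi_k(x):=k^{-2s}\psi(k(x-z))$. The functions $L\psi_k=(L\psi)(k(\cdot-z))$ are uniformly bounded, equal $1$ at $z$, and converge pointwise to $\one_{\{z\}}$. Every infinite convex combination $u_\lambda=\sum\lambda_k\psi_k$ has compact support and satisfies $Lu_\lambda\in C_0(\R^n)$.

Suppose that the assertion is false, and define
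$$
\mathcal B:=\{\mu\in\mathcal H:\mu(\{z\})=0\},\qquad F_k(\mu):=\int L\psi_k\,d\mu .
$$
By \eqref{dual}, the supremum of $\sum\lambda_kF_k$ on $\mathcal B$ is $e_\infty(u_\lambda)$, and it is attained. Indeed, we take $\mu=0$ if $e_\infty(u_\lambda)=0$, and otherwise a dual measure with no atom at $z$. Moreover $F_k\to0$ pointwise on $\mathcal B$.

Apply Theorem \ref{simons} to $(F_k)_{k\ge j}$. We find $w_j\in\operatorname{conv}\{\psi_k:k\ge j\}$ and $v_j\in X_0$ with $\|L(w_j+v_j)\|_\infty<1/j$. In particular $\|Lv_j\|_\infty$ is bounded. We have $w_j\to0$ uniformly, and $w_j+v_j\to0$ uniformly by Lemma \ref{reg}. So $v_j\to0$ uniformly, and Corollary \ref{point} gives $Lv_j(z)\to0$. This contradicts $|1+Lv_j(z)|=|L(w_j+v_j)(z)|<1/j$.

The stated equivalence follows by combining this with \eqref{nomass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $B$ be an open ball containing $\overline\Om$. For a non-negative $\zeta\in C_c^\infty(B)$ put $u_0:=G_R*\zeta\in C_c^\infty(\R^n)$. By \eqref{green} and \eqref{far}, for large $R$ we have $g=\zeta$ in $B$ and $|g|\le\frac12$ outside $B$.

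First choose $0\le\zeta\le1$ with $\{\zeta=1\}=\overline\Om$. Any $\varphi\in C_c^\infty(\Om)$ attains its maximum over $\R^n$ at a point of $\overline\Om$, and there $L\varphi\ge0$. Hence $E_\infty(u_0+\varphi)\ge1=E_\infty(u_0)$, and $u_\infty=u_0$ by \eqref{nogap}. By \eqref{PDE}, every dual measure is concentrated on $\{|g|=1\}=\overline\Om$.

Next choose $\zeta\not\equiv0$ supported in $B\setminus\overline\Om$. Then $u_0>0$ on $\{\zeta>0\}$, so $e_\infty>0$. As $g=0$ in $\overline\Om$ and $\int g\,d\mu=e_\infty$, every dual measure charges $\R^n\setminus\overline\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $u_0:=\psi*\psi$, with $\psi\in C_c^\infty(\R^n)$ even and normalised so that $g(0)=1$. Then $g$ is the Fourier transform of an even, rapidly decreasing probability density. So $|g|<1$ away from $0$, the matrix $D^2g(0)$ is negative definite, and $g\to0$ at infinity. With $q(x):=\min\{|x|^2,1\}$, there is thus $c_0\in(0,1)$ such that
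\begin{equation}\label{gpeak}
-1+2c_0\le g\le1-2c_0\,q\qquad\mbox{in }\R^n .
\end{equation}
Let $\theta>0$ be small. For $k\ge1$ put $r_k:=4^{-k}$, $\rho_k:=\theta r_k^4$ and $x_k:=(r_k,0,\dots,0)$, and define
$$
\Om_k:=B_{\rho_k}(x_k)\cup B_{\rho_k}(-x_k),\qquad U_k:=B_{r_k/2}(x_k)\cup B_{r_k/2}(-x_k).
$$
Let $\Om:=\bigcup_k\Om_k$. The sets $U_k$ are disjoint, \eqref{normal} holds, and $0\in\partial\Om$. Since $N>1$, we have $(\rho_k/r_k)^N\le\theta r_k^3$, and in particular $M(0)<\infty$. The constants below do not depend on $\theta$ or $k$.

The function $v:=u_\infty-u_0$ is even, by uniqueness, and $\|Lv\|_\infty\le2$. Let $v_k:=v\one_{\Om_k}$. Lemma \ref{decay}(ii), with $t=4\rho_k$, gives $\|v_k\|_{L^1}\le C\rho_k^N$. Outside $\overline\Om_k$ we have $Lv_k(x)=-c_{n,s}\int v_k(y)|x-y|^{-N}dy$. This function is even, and its second derivatives are bounded by $C\theta r_k$ in $B_{r_k/2}$. Hence
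\begin{equation}\label{vk}
|Lv_k(x)|\le C\theta r_k^3,\qquad|Lv_k(x)-Lv_k(0)|\le C\theta r_k\,q(x)\qquad\forall x\notin U_k .
\end{equation}
In $U_k$ we have $Lv_k=Lv-\sum_{j\ne k}Lv_j$, and the sum is bounded and continuous there. In particular $v_k\in X_0$.

Put $b:=Lv(0)=\sum_kLv_k(0)$. For small $\theta$ we have $|b|\le c_0/2$. Moreover $0<1+b=Lu_\infty(0)\le e_\infty$, so $u_0$ is regular. By \eqref{gpeak},
$$
|g+b|\le1+b-c_0q\le e_\infty-c_0q .
$$
Together with \eqref{vk}, this yields, for small $\theta$,
$$
|Lu_\infty|\le e_\infty-\frac{c_0}2q\ \ \mbox{ outside }\bigcup_kU_k,\qquad|Lu_\infty-Lv_k|\le e_\infty-\frac{c_0}8r_k^2\ \ \mbox{ in }U_k .
$$

Let $\mu$ be a dual measure. By the first inequality and \eqref{PDE}, $\mu$ is concentrated on $\{0\}\cup\bigcup_kU_k$. By the second, $Lv_k\,\frac{d\mu}{d|\mu|}\ge c_0r_k^2/8$ holds $|\mu|$-a.e. in $U_k$. Corollary \ref{annih} and \eqref{vk} then give
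$$
\frac{c_0}8r_k^2\,|\mu|(U_k)\le\int_{U_k}Lv_k\,d\mu=-\int_{\R^n\setminus U_k}Lv_k\,d\mu\le C\theta r_k^3 .
$$
Summing over $k$, we conclude that $|\mu|(\{0\})\ge1-C\theta/c_0$.
\end{proof}

\section{More general data}\label{sec:gen}

We now prove Theorem \ref{general}. Existence was shown in Section \ref{subs:ex}. Both $e_\infty$ and $e_*$ are seminorms on $X$ dominated by $E_\infty$, so the set $\{e_*<e_\infty\}$ is open.

\medskip
\noindent\textit{i) Uniqueness when $e_*<e_\infty$.} By the Hahn--Banach theorem there is $\Lambda\in(L^\infty(\R^n))^*$ of norm $1$ which vanishes on $LX_0$ and satisfies $\Lambda(Lu_0)=e_\infty$. Its restriction to $C_0(\R^n)$ is a measure $\mu$, which is $s$-harmonic in $\Om$. If $\mu=0$, then $e_\infty=\Lambda(Lu-\phi)$ for every competitor $u$ and every $\phi\in C_0(\R^n)$, which gives $e_\infty\le e_*$. Hence $\mu\ne0$. By Lemma \ref{interior}, its density $f_\infty$ in $\Om$ is analytic and non-zero a.e.

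Let $\zeta\in L^\infty(\R^n)$ have compact support in $\Om$. For small $r$ we have $G_r*\zeta\in X_0$ and $P_r*\zeta\in C_0(\R^n)$. So \eqref{green} and Lemma \ref{interior} give
$$
\Lambda(\zeta)=\int P_r*\zeta\,d\mu=\int_\Om\zeta f_\infty\,dx .
$$
Let $u$ be any minimiser, let $K\subset\Om$ be compact, and take $\zeta:=\one_K(e_\infty\sgn f_\infty-Lu)$. Then $\|Lu+\zeta\|_\infty\le e_\infty$, and therefore
$$
e_\infty\ge\Lambda(Lu+\zeta)=e_\infty+\int_K\big(e_\infty|f_\infty|-f_\infty Lu\big)\,dx .
$$
The integrand is non-negative, so it vanishes a.e. Thus every minimiser satisfies \eqref{PDEin} with the same $f_\infty$. Uniqueness follows from Corollary \ref{comp}(ii).

\medskip
\noindent\textit{ii) A datum with infinitely many minimisers.} After a translation, assume that $0\notin\overline\Om$. Let
$$
\zeta(x):=\sgn(x_1)\,(1-|x|)_+,\qquad u_0:=G_R*\zeta .
$$
This function has compact support and lies in $X$, hence in $\mathcal W^{2s,\infty}(\R^n)$ by Lemma \ref{reg}. For large $R$, \eqref{green} and \eqref{far} show that $Lu_0=\zeta$ in $B_1$ and
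$$
|Lu_0(x)|\le1-\tfrac12\min\{|x|,1\}\qquad\mbox{a.e. in }\R^n .
$$
For every $v\in X_0$ the function $Lv$ is continuous near $0$, while $Lu_0$ jumps there from $-1$ to $1$. Hence $e_\infty=1$.

Choose $\varphi\in C_c^\infty(\Om)\setminus\{0\}$ with $L\varphi(0)=0$, which is a single linear condition. Then $|L\varphi(x)|\le C(\varphi)\min\{|x|,1\}$. So $u_0+t\varphi$ is a minimiser for all small $|t|$.

\medskip
\noindent\textit{iii) Density.} Suppose that $e_*(u_0)=e_\infty(u_0)$, and let $\eps>0$. Adding a function in $C_c^\infty(\R^n)$ to the datum does not change $e_*$.

If $e_\infty(u_0)=0$, take $\psi\in C_c^\infty(\R^n)$ with $\psi\not\equiv0$ in $\Om^c$. Then $e_\infty(u_0+\eps\psi)=\eps e_\infty(\psi)>0=e_*(u_0+\eps\psi)$.

If $e_\infty(u_0)>0$, take $\zeta_k\in C_c^\infty(\R^n)$ with $\|\zeta_k\|_\infty\le E_\infty(u_0)$ and $\zeta_k\to Lu_0$ weakly$^*$. Put $\psi_k:=G_{R_k}*\zeta_k\in C_c^\infty(\R^n)$, with $R_k$ so large that $\|L\psi_k-\zeta_k\|_\infty\le1/k$. Let $v_k\in X_0$ be such that $u_0+\eps\psi_k+v_k$ is a minimiser for the datum $u_0+\eps\psi_k$. Applying Corollary \ref{comp}(i) to $(v_k)$, we get
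$$
\liminf_{k\to\infty}e_\infty(u_0+\eps\psi_k)\ge e_\infty\big((1+\eps)u_0\big)>e_*(u_0)=e_*(u_0+\eps\psi_k).
$$
Since $E_\infty(\eps\psi_k)\le\eps(E_\infty(u_0)+1)$, the set $\{e_*<e_\infty\}$ is dense.

\medskip
\noindent\textit{iv) Instability when $e_*=e_\infty$.} It remains to show that such a datum $u_0$ is a limit of data with several minimisers. Let $u$ be a minimiser for $u_0$, let $h:=Lu$, and fix $\eps\in(0,1)$. If $e_\infty=0$, then $h=0$, and it suffices to add to $u_0$ the datum of ii) multiplied by $\eps$. So assume that $e_\infty=e_\infty(u_0)>0$.

For $z\in\R^n\cup\{\infty\}$ define
$$
\theta_\infty(x):=(1+|x|)^{-N},\qquad\theta_z(x):=\min\{|x-z|,1\}\,\theta_\infty(x)\quad(z\in\R^n).
$$
Let $\Gamma$ be the fundamental solution of $L$, which is a multiple of $|x|^{2s-n}$, or of $\log|x|$ if $n=2s$ (see \cite{Bu}). Since $\iint|\Gamma(x-y)|\theta_\infty(x)\theta_\infty(y)\,dx\,dy<\infty$, the function $w_z:=\Gamma*(\theta_zh)$ belongs to $L^1_s(\R^n)$ and satisfies $Lw_z=\theta_zh$. The datum $u_0-\eps w_z$ is within $\eps e_\infty$ of $u_0$. It has the competitor $u-\eps w_z$, for which
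\begin{equation}\label{slack}
|L(u-\eps w_z)|=(1-\eps\theta_z)|h|\le(1-\eps\theta_z)\,e_\infty .
\end{equation}

We claim that $e_\infty(u_0-\eps w_z)=e_\infty$ for some $z$. Otherwise, for every $z$ there is $v_z\in X_0$ with $\|(1-\eps\theta_z)h+Lv_z\|_\infty<e_\infty$. Since $\theta_z(x)\to0$ as $x\to z$, the essential supremum of $|h+Lv_z|$ over some neighbourhood of $z$ is less than $e_\infty$. Take a finite smooth partition of unity $(\chi_i)$ on $\R^n\cup\{\infty\}$ subordinate to these neighbourhoods, with each $\chi_i$ constant near infinity. Denoting the corresponding functions by $v_i$, we have
\begin{equation}\label{patch}
\Big\|h+\sum_i\chi_iLv_i\Big\|_\infty<e_\infty .
\end{equation}
By mollification of $v_i$,
$$
L(\chi_iv_i)-\chi_iLv_i=v_iL\chi_i-c_{n,s}\int_{\R^n}\frac{(\chi_i(\cdot)-\chi_i(y))(v_i(\cdot)-v_i(y))}{|\cdot-y|^N}\,dy .
$$
The right-hand side belongs to $C_0(\R^n)$, because $v_i$ has compact support and is H\"older continuous with an exponent larger than $2s-1$. Hence $v:=\sum_i\chi_iv_i\in X_0$ and $Lv-\sum_i\chi_iLv_i\in C_0(\R^n)$. Now \eqref{patch} gives $e_*<e_\infty$, a contradiction. The claim is proved.

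For this $z$, choose $\varphi\in C_c^\infty(\Om)\setminus\{0\}$, with $L\varphi(z)=0$ if $z\ne\infty$. Then $|L\varphi|\le C(\varphi,z)\,\theta_z$. By \eqref{slack}, $u-\eps w_z+t\varphi$ is a minimiser for the datum $u_0-\eps w_z$ for all small $|t|$. This completes the proof of Theorem \ref{general}.\qed

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964), 413--429.

\bibitem{A} G. Aronsson, \emph{Minimization problems for the functional $\sup_xF(x,f(x),f'(x))$}, Ark. Mat. 6 (1965), 33--53.

\bibitem{Bers} L. Bers, \emph{An approximation theorem}, J. Analyse Math. 14 (1965), 1--4.

\bibitem{Be} A. Beurling, \emph{A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I 372 (1965).

\bibitem{BKK} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

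\bibitem{Bu} C. Bucur, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. 15 (2016), 657--699.

\bibitem{CC} S. Carano, A. Carbotti, \emph{On the first eigenvalue of the infinity Fractional Bilaplacian}, arXiv:2611.33000 (2026).

\bibitem{CKM} S. Carano, N. Katzourakis, R. Moser, \emph{Existence, uniqueness and characterisation of vector-valued absolute minimisers for a second order $L^\infty$-variational problem}, arXiv:2504.04181 (2025).

\bibitem{CM} S. Carano, R. Moser, \emph{An $L^\infty$-variational problem involving the Fractional Laplacian}, arXiv:2510.14476 (2025).

\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem{KM} N. Katzourakis, R. Moser, \emph{Existence, uniqueness and structure of second order absolute minimisers}, Arch. Ration. Mech. Anal. 231 (2019), 1615--1634.

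\bibitem{R} M. Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{Si} S. Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. 40 (1972), 703--708.

\bibitem{Sj} P. Sj\"ogren, \emph{Weak $L_1$ characterizations of Poisson integrals, Green potentials and $H^p$ spaces}, Trans. Amer. Math. Soc. 233 (1977), 179--196.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
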